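\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\W}{{\cal W}}
\newcommand{\K}{{\cal K}}
\newcommand{\A}{{\cal A}}
\newcommand{\T}{{\cal T}}
\newcommand{\F}{{\cal F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{{\bf 1}}

\begin{document}

\title{D-branes in Gepner models that preserve only\\ the extended $N=2$ algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Spacetime supersymmetry requires a D-brane on a Calabi-Yau manifold to
preserve the $N=2$ algebra extended by spectral flow. The known exact
boundary states in Gepner models preserve much more. We construct continuous
families of exact, elementary BPS boundary states that preserve this algebra
and no other chiral current, of any spin. They exist in all the $1^n$ and
$2^n$ models with $c\geq6$, which include the Fermat quartic. Orbifolding
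gives further examples on the sextic threefold and on the flat tori $T^4$ and
$T^6$. The states are obtained from a Cardy state by a finite sequence of
non-commuting translations, each performed in a different free-field
description of the model. The unbroken algebra is determined with the help of
a degenerate field of complex momentum.
\end{abstract}

\section{Introduction}

A D-brane wrapped on a cycle of a Calabi-Yau manifold is a boundary condition
for an $N=(2,2)$ superconformal field theory. As shown by Ooguri, Oz and Yin
\cite{ooy}, it is BPS when it glues the left-moving $N=2$ currents and spectral
flow operator to the right-moving ones. We write $\W$ for the algebra generated
by the $N=2$ currents and the operators of spectral flow by one unit. It is the
small $N=4$ algebra at $c=6$ and the Odake algebra at $c=9$ \cite{eoty,odake}.
Nothing forces a D-brane to preserve more than $\W$.

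Exact constructions have nevertheless relied on extra symmetry. The states of
Recknagel and Schomerus \cite{rs} in Gepner models \cite{gepner} preserve the
$N=2$ algebra of each minimal model. The same holds after fixed points are
resolved \cite{bs,fsw}, and it holds up to a permutation for the branes of
ref.~\cite{perm} and their analogues on $T^4$ \cite{sv}. Flat branes on torus
orbifolds preserve the stress tensor of the free bosons. The generalised
permutation branes of Fredenhagen and Gaberdiel turned out to preserve a large
algebra as well \cite{fg}. The recent BPS state of Kaidi on $T^6$ \cite{kaidi}
comes from a finite fusion category. Boundary states for the $N=2$ algebra
alone are understood at $c=3$, where they reduce to free-field ones \cite{gk}.
The need for a non-rational construction at larger $c$ was already noted in
refs.~\cite{rs,gs}.

Govindarajan, Jayaraman and Sarkar \cite{gjs} proposed to organise the problem
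around $\W$, by applying Cardy's construction to spectral flow orbits. They
solved the two torus models $1^3$ and $2^2$, where they found the S-matrices of
$SU(3)_1$ and $SO(4)_1$, and they matched the states with Landau-Ginzburg (LG)
boundary conditions. They left the K3 model $1^6$ open. Their states are still
rational.

In this paper we use these two torus models as building blocks, and show the
following.
\begin{quote}\em
Every Gepner model $1^n$ or $2^n$ with $c=3D$, $D\geq2$, has a continuous
family of elementary BPS boundary states whose unbroken chiral algebra is
exactly $\W$. They are given in closed form by eqn.~(\ref{main}).
\end{quote}
This covers the K3 models $1^6$ and $2^4$ and the $c=9$ models $1^9$ and $2^6$.
We deduce the same for Gepner models with levels $1$ and $4$, such as the
sextic in $\mathbb{P}(1,1,1,1,2)$, and for $T^4$ and $T^6$ at their $SU(3)$
points. We know of no earlier exact BPS boundary state with $c>3$ that has this
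property.

The idea is as follows. Any three factors of $1^n$, or any two factors of
$2^n$, become a two-torus after an orbifold. One may pass to that orbifold,
translate the left-moving boson, and return. This is the action of a continuous
topological defect. Such defects are known for torus orbifolds \cite{tw,cr} and
were studied for K3, including the $1^6$ model, by Angius, Giaccari and Volpato
\cite{agv}. The use of defects to generate boundary conditions is also well
known \cite{gw,cmw,gr}. When two tori share a minimal model, their translations
do not commute. Our main task is to prove that a few overlapping translations
break every current outside $\W$.

We should say what is assumed. The determination of the unbroken currents is a
statement about lattice and free fermion vertex algebras, and needs no physical
input. That our states are consistent boundary conditions rests on two standard
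rules of boundary conformal field theory, which are stated in section 2.4.

The paper is arranged as follows. Section 2 fixes notation. In section 3 we
find the currents common to all the free-field descriptions. In section 4 we
construct the boundary states and give examples. Section 5 discusses what
remains open. A twist field correlator needed in section 3 is computed in the
appendix.

\section{Background}

\subsection{The $N=2$ algebra}

We work in the Neveu-Schwarz sector. Ramond sectors are obtained by spectral
flow, and symmetries are extended to them so as to commute with it. With
$c=3D$,
\begin{gather}
[J_m,J_{m'}]=Dm\,\delta_{m+m',0},\qquad [J_m,G^\pm_r]=\pm G^\pm_{m+r},\nonumber\\
\{G^+_r,G^-_{r'}\}=2L_{r+r'}+(r-r')J_{r+r'}+D(r^2-\tfrac14)\delta_{r+r',0}.
\end{gather}
Let $v$ be a primary of weight $h$ and charge $q$. A descendant of charge $q+j$
lies at level at least $j^2/2$. The bound is reached by the extremal vectors
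\begin{equation}
v_{\pm j}=G^\pm_{-j+1/2}\cdots G^\pm_{-3/2}G^\pm_{-1/2}\,v,\qquad j\geq0 .
\end{equation}
In a unitary representation the operators
\begin{equation}
Z_r=\{G^+_{-r},G^-_r\}=2L_0-2rJ_0+D(r^2-\tfrac14),\qquad r\in\Z+\tfrac12,
\label{Zr}
\end{equation}
are non-negative. On $v_{r\pm1/2}$ the eigenvalue of $Z_r$ is
$2h-2rq+(D-1)(r^2-\frac14)$. This number is the squared norm of the higher of
the two vectors divided by that of the lower.

We call the multiplet {\em long} if no $v_j$ vanishes. All these eigenvalues
are then positive. For $D>1$, choosing $r$ within $\frac12$ of $q/(D-1)$ gives
\begin{equation}
h>\frac{q^2}{2(D-1)}.
\label{long}
\end{equation}
Otherwise the multiplet is {\em short}, and the last non-zero extremal vector
is annihilated by some $Z_r$.

\subsection{The $1^n$ and $2^n$ Gepner models}

We treat both levels together. Put $\ell=3$ for $k=1$ and $\ell=2$ for $k=2$,
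and let $n=\ell D$ with $D\geq2$ an integer. Take $n$ chiral bosons and momenta
$e_i$ with $e_i\cdot e_j=\ell\delta_{ij}$. We write $e^\lambda$ for the vertex
operator of momentum $\lambda$ and suppress cocycles. The $i$-th minimal model
is generated by
\begin{equation}
G^\pm_i=\sqrt{2/\ell}\;\chi_i\,e^{\pm e_i},
\end{equation}
where $\chi_i=1$ for $k=1$ and $\chi_i$ is a Majorana fermion for $k=2$. Its
current $J^i$ measures the inner product of the momentum with $e_i/\ell$.

Let $V$ be the tensor product of the $n$ vacuum modules. For
$x\in\Z_{k+2}^{\,n}$, let $V_x$ be its image under spectral flow by $x_i$ units
in the $i$-th factor. This shifts momenta by $\sum x_ie_i/\ell$. The operator
$\gamma_x=\exp(2\pi i\sum x_iJ^i_0)$ acts on $V_y$ as
$e^{2\pi i\,x\cdot y/\ell}$.

Let $H$ be a subgroup with $x\cdot y\in\ell\Z$ for all $x,y\in H$. We denote by
$\T_H$ the orbifold of the diagonal tensor product theory by the $\gamma_x$,
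$x\in H$. Its twisted sectors arise by spectral flow of the left-movers, and its
chiral algebra is
\begin{equation}
\A_H=\bigoplus_{x\in H}V_x .
\end{equation}
For $H\subset H'$, the theory $\T_{H'}$ is the orbifold of $\T_H$ by $H'/H$. One
returns to $\T_H$ by orbifolding by the quantum symmetry.

The Gepner model $k^n$ corresponds to the group $H_0$ generated by
$\one=(1,\dots,1)$. The algebra $\W\subset\A_{H_0}$ is generated by the diagonal
$N=2$ currents and $e^{\pm s}$, where $s=\sum_ie_i/\ell$.

Let $|\tilde0\rangle$ be the A-type Cardy state of the Gepner model whose open
string spectrum is $\A_{H_0}$ \cite{rs,gjs}. The Cardy states
$\gamma_x|\tilde0\rangle$, with $x$ taken modulo $H_0$, are linearly
independent. Those with $x\cdot\one\in\ell\Z$ all glue $\W$ in the same way.

\subsection{Free fields attached to a block}

A {\em block} is a set $I$ of $\ell$ factors, and so has $c=3$. Let
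$\epsilon_I\in\Z_{k+2}^{\,n}$ be its indicator vector, and put
$s_I=\sum_{i\in I}e_i/\ell$ and $J^I=\sum_{i\in I}J^i$. The supercurrents of the
block factorise as
\begin{equation}
\sum_{i\in I}G^\pm_i=\sqrt2\,\psi_I^\pm\alpha_I^\pm,\qquad
\psi^\pm_I=e^{\pm s_I},\qquad
\alpha^\pm_I=\frac1{\sqrt\ell}\sum_{i\in I}\chi_i\,e^{\pm(e_i-s_I)} .
\label{free}
\end{equation}
Here $\psi_I^\pm$ is a free complex fermion. The $N=2$ relations then imply that
$\alpha_I^\pm$ are the currents of a free complex boson, with
$\alpha^+(z)\alpha^-(w)\sim(z-w)^{-2}$. They span a Cartan subalgebra of the
level one current algebra $su(3)$ (for $k=1$) or $so(4)$ (for $k=2$). This is
the usual identification of $1^3$ and $2^2$ with tori.

When $x\cdot\epsilon_I\in\ell\Z$, the currents $\alpha^\pm_I$ have commuting
zero modes
\begin{equation}
P^\pm_I:V_x\longrightarrow V_{x\mp\epsilon_I},\qquad (P_I^+)^\dagger=P_I^- .
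\end{equation}
The space $\bigoplus_jV_{x+j\epsilon_I}$ is the product of the Fock space of
$\psi_I$, a level one module, and the factors outside $I$. The level one module
is the vacuum module exactly when $x$ is constant on $I$. By the Frenkel-Kac
construction \cite{fk}, it contains one Fock space of $\alpha_I$ for each
momentum $p=(p^+,p^-)$ in a coset of the root lattice. The ground state
$|p\rangle$ has weight $h_p=p^+p^-$. We note two consequences.

(F1) The kernel of $P_I^\pm$ in $V_x$ is zero unless $x$ is constant on $I$. In
that case it consists of the states whose part in $I$ is built from
$\psi_I^\pm$ and $\alpha_I^\pm$. In particular, $P_I^\pm$ annihilates $\W$.

(F2) The kernel of $P_I^\pm$ in $V$ is fixed pointwise by cyclic permutations of
$I$. Indeed, by (\ref{free}) the free-field algebra is the sum over $j$ of the
modules generated from $e^{js_I}$ by the $N=2$ algebra of the block. The terms
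lying in $V$ are those with $(k+2)\,|\,j$. For these, $e^{js_I}$ is a product of
$\ell$ identical vectors. No sign arises on permuting them, because a three-cycle
is even and because the vectors are bosonic for $k=2$.

\subsection{Operations on boundary conditions}

A boundary condition is {\em elementary} if its open string spectrum has a
single state of weight zero. Between distinct elementary boundary conditions
there is no such state. We use the following standard rules.

(R1) {\em Orbifolds} \cite{dm}. Let an elementary $|B\rangle$ have $|G|$
distinct images under an orbifold group $G$. Then
$|G|^{-1/2}\sum_gg|B\rangle$ is a boundary state of the orbifold. Its open
string spectrum is the sum of the spectra between $B$ and its images, so it is
elementary.

(R2) {\em Symmetries}. A bulk symmetry takes an elementary boundary condition to
another one. We apply this to $\exp(i\oint j)$, where $j$ is a hermitian chiral
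current of the bulk theory. The boundary need not preserve $j$. On a strip,
acting on one boundary adds to the Hamiltonian a constant and a hermitian term
$\int d\sigma f(\sigma)j(\sigma)$, with $f$ smooth and supported in the
interior. The cylinder amplitude thus remains an open string trace, as Cardy's
condition requires.

We also need a test for unbroken currents. For a boundary state in a theory with
chiral algebra $\A$, write its component in $\A\otimes\bar\A$ as a multiple of
$(\Phi\otimes1)|0\rangle\rangle$. Here $|0\rangle\rangle$ is the A-type vacuum
Ishibashi state and $\Phi$ is normalised to fix the vacuum. So $\Phi$ is the
matrix of two-point functions of a left-moving and a right-moving current on the
half plane. Suppose that $v(z)=\bar v'(\bar z)$ on the boundary, for any
currents $v$ and $v'$. Inserting this in two-point functions gives
$\Phi v'=v$ and $\|v'\|=\|v\|$. Hence an unbroken current must obey
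\begin{equation}
\|\Phi v'\|=\|v'\| .
\label{test}
\end{equation}

\section{Currents common to the free-field descriptions}

We call blocks $I_1,\dots,I_m$ {\em connected} if any two of the $n$ factors are
joined by a chain of overlapping blocks from this list. In this section we prove
the following statement.
\begin{quote}\em
Let $I_1,\dots,I_m$ be connected, and let $x\cdot\epsilon_{I_i}\in\ell\Z$ for
all $i$. A vector of $V_x$ is annihilated by all the $P^\pm_{I_i}$ if and only
if it lies in $\W$. In particular, it is zero unless $x\in H_0$.
\end{quote}
One direction is contained in (F1). For the other, we find a module of the joint
kernel in which an $N=2$ null vector vanishes. The resulting differential
equations, in the manner of ref.~\cite{bpz}, leave no room for a long multiplet.

\subsection{Reduction to the tensor product}

By (F1) and connectedness, the joint kernel vanishes unless $x=j\one$. The
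momentum shift by $js$ maps $V$ to $V_{j\one}$ and preserves $\W$. It commutes
with $P_I^\pm$ up to a phase, since $s\cdot(e_i-s_I)=0$. We may therefore take
$x=0$.

Let $\K\subset V$ be the joint kernel. It is a vertex algebra, it is closed
under hermitian conjugation, and it contains the diagonal $N=2$ algebra. By (F2)
its elements are invariant under the cyclic permutations of each $I_i$. A
connected set of transpositions generates the symmetric group, and a connected
set of three-cycles generates the alternating group. Either group is transitive
on blocks. Thus $\K$ is annihilated by $P_I^\pm$ for {\em every} block $I$.

\subsection{States of definite momentum}

Fix a block $I$. For any $p\in\mathbb{C}^2$, let $\F_p$ be the Fock space of
$\psi_I$ and $\alpha_I$ built on $|p\rangle$, tensored with the vacuum modules
of the other factors. By (F1) it is a $\K$-module. The vector $|p\rangle$ is a
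neutral primary, and it spans the lowest level. The neutral vectors at level one
are
\begin{equation}
\eta=\Big(b_+\alpha^+_{-1}+b_-\alpha^-_{-1}+b_0J^I_{-1}
+\sum_{i\notin I}\kappa_iJ^i_{-1}\Big)|p\rangle .
\end{equation}
Those which are descendants under the diagonal $N=2$ algebra are spanned by
$J_{-1}|p\rangle$ and
\begin{equation}
G^\pm_{-1/2}G^\mp_{-1/2}|p\rangle
=2\big(p^\mp\alpha^\pm_{-1}\pm h_pJ^I_{-1}\big)|p\rangle .
\end{equation}
For $h_p\neq0$, the vector $\eta$ is therefore a descendant if and only if
\begin{equation}
\kappa_i=b_0-p^+b_++p^-b_-\qquad\text{for all }i\notin I .
\label{desc}
\end{equation}

We claim that {\em every $\eta$ in the submodule $\K|p\rangle$ obeys
(\ref{desc})}. This submodule is spanned by single modes of elements of $\K$
acting on $|p\rangle$. For a given mode, the coefficients in $\eta$ are
polynomials in $p^\pm$. The non-zero points of the root lattice are Zariski
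dense in $\mathbb{C}^2$, so it is enough to treat these momenta.

Pick a factor $a\in I$ and let $\rho=e^{2\pi iJ^a_0}$. This operator commutes
with $V$ and rotates $p^\pm$ by primitive $\ell$-th roots of unity. Hence
\begin{equation}
u=\ell^{-1/2}\sum_{j=0}^{\ell-1}\rho^j|p\rangle
\label{udef}
\end{equation}
is a unit vector, and the same average identifies $\K|p\rangle$ with $\K u$. The
vector $u$ lies in the sectors $V_x$ with $x$ a multiple of $\ell\epsilon_I$.
The operators $P^\pm_{I'}$ of every block act on these sectors, and they commute
with $\K$.

First take $I'$ disjoint from $I$. Then $P^+_{I'}$ annihilates $u$, and hence
$\K u$. By (F1) this forces $\kappa_i$ to be constant on $I'$. Since
$n\geq2\ell$, all the $\kappa_i$ are equal. If (\ref{desc}) fails, we can now
subtract descendants from $\eta$ and obtain
\begin{equation}
J^I_{-1}u={\cal O}u ,
\end{equation}
where ${\cal O}$ is a polynomial in modes of $\K$ that raises the level by one.
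The vector ${\cal O}^\dagger{\cal O}u$ lies in the lowest level of $\K u$. As
$\|J^I_{-1}u\|=1$, it equals $u$.

Now take a block with $I'\cap I=\{a\}$. Since $P^-_{I'}P^+_{I'}$ commutes with
${\cal O}$, the quantity
\begin{equation}
\Delta(p)=\|P^+_{I'}J^I_{-1}u\|^2-\|P^+_{I'}u\|^2
\label{Delta}
\end{equation}
must vanish. In the appendix we compute $\Delta(p)$ and find that it never does.
This proves the claim, for all complex $p$.

\subsection{A degenerate field}

We now choose a complex momentum with
\begin{equation}
h_p=-\frac{D}{2(D-1)},
\end{equation}
and write $\Psi=|p\rangle$. Define
\begin{equation}
C=[G^+_{-1/2},G^-_{-1/2}],\qquad \beta=\frac2{D-1},\qquad
\Xi=(C+\beta J_{-1})\Psi .
\end{equation}
The commutation relations give
\begin{equation}
J_1\Xi=(4h_p+\beta D)\Psi=0,\qquad
G^\pm_{1/2}\Xi=\mp(4h_p+2+\beta)\,G^\pm_{-1/2}\Psi=0 .
\end{equation}
Thus $\Xi$ is the level one singular vector of the $N=2$ algebra \cite{bfk}.

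The module dual to $\F_p$ is $\F_{-p}$. Being singular, $\Xi$ pairs to zero with
the $N=2$ descendants of $|-p\rangle$. By section 3.2 it then pairs to zero with
all of $\K|-p\rangle$. Equivalently, $\K\,\Xi$ does not contain $\Psi$. The
quotient
\begin{equation}
Q=\F_p/\K\,\Xi
\end{equation}
is therefore a $\K$-module in which $\Psi\neq0$ and $\Xi=0$. We write $Y(v,z)$
for the field of $v\in\K$ acting on $Q$. It contains only integer powers of $z$.

\subsection{Long multiplets}

Suppose that $v\in\K$ is a primary of a long multiplet, with weight $h$ and
charge $q$. Let ${\cal S}\subset Q$ be spanned by the coefficients of
$Y(v',z)\Psi'$, where $v'$ and $\Psi'$ run over the $N=2$ multiplets of $v$ and
$\Psi$. It is an $N=2$ module whose weights are bounded below. We first find the
weights and charges of its generators.

Let $\xi\neq0$ be a functional on ${\cal S}$ that vanishes on the image of all
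negative modes and is supported at weight $h'$ and charge $q'$. Write
$\langle v'\rangle=\xi(Y(v',z)\Psi)$, which is a monomial in $z$. The usual Ward
identities first move all modes from $\Psi'$ to $v'$. They then remove from $v'$
all modes other than $L_{-1}$ and $G^\pm_{-1/2}$. So $\xi$ is determined by
$\langle v\rangle$, $\langle G^\pm_{-1/2}v\rangle$ and $\langle Cv\rangle$, and
$q'$ is $q$ or $q\pm1$.

Commuting the modes in $\xi(Y(v',z)\Xi)=0$ to the left gives
\begin{equation}
\langle Cv'\rangle=\beta\sum_{j\geq0}(-1)^jz^{-j-1}\langle J_jv'\rangle .
\label{null}
\end{equation}
We use this together with
\begin{equation}
C^2=4L_{-1}^2,\qquad CG^\pm_{-1/2}=\pm2L_{-1}G^\pm_{-1/2},\qquad J_1Cv=4hv .
\end{equation}

Suppose first that $q'=q$. Taking $v'=v$ gives
$\langle Cv\rangle=\beta q\langle v\rangle/z$. Hence $\langle v\rangle$ is a
non-zero multiple of $z^t$, with $t$ an integer. Taking $v'=Cv$ then gives
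$4t(t-1)=\beta^2q^2-4\beta h$, that is,
\begin{equation}
h=\frac{q^2}{2(D-1)}-\frac{D-1}2\,t(t-1).
\end{equation}
Since $t(t-1)\geq0$, this contradicts (\ref{long}).

Thus $q'=q\pm1$, and $\langle G^\pm_{-1/2}v\rangle$ is a non-zero multiple of
some $z^t$. Taking $v'=G^\pm_{-1/2}v$ in (\ref{null}) gives
$\pm2t=\beta(q\pm1)$. It follows that ${\cal S}$ is generated under the negative
modes by vectors with
\begin{equation}
q'=q\pm1,\qquad h'=h_p+h+\frac12+\frac{1\pm q}{D-1} .
\label{gens}
\end{equation}

Now let $w=v_j$, where $j$ is an integer within $\frac12$ of $q/(D-1)$. This
vector is non-zero because the multiplet is long. The coefficient of $z^M$ in
$Y(w,z)\Psi$ has charge $q+j$ and weight $h_p+h+j^2/2+M$. If it is non-zero, it
lies at least $(j\mp1)^2/2$ levels above one of the generators (\ref{gens}).
For one of the two signs, therefore,
\begin{equation}
M\geq1+\frac1{D-1}\pm\Big(\frac q{D-1}-j\Big)>0 .
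\end{equation}
So $Y(w,z)\Psi$ contains only positive powers of $z$. The same holds for the
conjugate field $w^\dagger$, by the same argument with $(q,j)$ replaced by
$(-q,-j)$.

This is incompatible with locality. If $h_w$ is the weight of $w$, then
\begin{equation}
(z_1-z_2)^{2h_w}\,Y(w^\dagger,z_1)Y(w,z_2)\Psi
=\pm(z_1-z_2)^{2h_w}\,Y(w,z_2)Y(w^\dagger,z_1)\Psi .
\end{equation}
The left side has only positive powers of $z_2$, and the right side only
positive powers of $z_1$. Both are thus power series without constant term. But
setting $z_1=z_2$ picks out the leading term of the operator product, which is a
non-zero multiple of $\|w\|^2\Psi$. This contradiction shows that $\K$ contains
no long multiplet.

\subsection{Short multiplets}

As $\K$ is unitary, it is a direct sum of irreducible $N=2$ multiplets. Each of
them is short, and so contains a non-zero vector annihilated by some $Z_r$. The
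operator (\ref{Zr}) is a sum over the $n$ factors. Consider a state of the $i$-th
factor with momentum $\mu e_i$, $\mu\in\Z$, and with level $\nu$ in the
oscillators of the boson and of $\chi_i$. It contributes
\begin{equation}
2\nu+\frac1\ell\Big((\ell\mu-r)^2-\frac14\Big)\geq0 .
\end{equation}
This vanishes only for $\nu=0$ and $\ell\mu=r\pm\frac12$, which allows at most
one value of $\mu$. The vector is therefore proportional to
$e^{\mu\sum e_i}=e^{\ell\mu s}$. It lies in $\W$, and so does its whole
multiplet. Hence $\K=\W\cap V$, which completes the proof.

\section{D-branes in Gepner models}

\subsection{The boundary states}

Given blocks $I_1,\dots,I_m$, write $\epsilon_i$ and $P_i^\pm$ for
$\epsilon_{I_i}$ and $P^\pm_{I_i}$, and define the groups
\begin{equation}
\hat H=\langle\one,\ell\epsilon_1,\dots,\ell\epsilon_m\rangle,\qquad
H_i=\langle\hat H,\epsilon_i\rangle,\qquad
\Gamma=\langle\one,\epsilon_1,\dots,\epsilon_m\rangle .
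\end{equation}
The groups $\hat H$ and $H_i$ satisfy the condition of section 2.2. For $k=1$
one has $\hat H=H_0$. We call the blocks {\em admissible} if they are connected
and if $\sum c_i\epsilon_i\in\hat H$ only when $\ell$ divides every $c_i$.
Admissible blocks for all $n$ are listed in section 4.5.

Let $\zeta=e^{2\pi i/\ell}$. For $a\in\mathbb{C}$, define the operator on
left-movers
\begin{equation}
\phi_i(a)=\frac1\ell\sum_{j=0}^{\ell-1}
\exp\,i\big(\zeta^jaP^+_i+\zeta^{-j}\bar aP^-_i\big).
\end{equation}
It changes the twisted sector only by multiples of $\ell\epsilon_i$, and so acts
on the $\Gamma$-invariant states of $\T_{\hat H}$. Let $\Pi$ project on the
sectors twisted by $H_0$; for $k=1$ it is the identity. Our boundary states are
\begin{equation}
|B(a_1,\dots,a_m)\rangle=\Pi\,\phi_m(a_m)\cdots\phi_1(a_1)
\sum_{x\in\Gamma/H_0}\gamma_x|\tilde0\rangle .
\label{main}
\end{equation}
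At each level, this involves only a product of finite matrices. We shall
establish the following.
\begin{quote}\em
For admissible blocks, and for $(a_1,\dots,a_m)$ outside a set of measure zero,
(\ref{main}) is an elementary A-type BPS boundary state of the Gepner model.
Its unbroken chiral algebra is exactly $\W$.
\end{quote}

\subsection{Consistency and irreducibility}

We reach (\ref{main}) by the rules (R1) and (R2). Start with the boundary state
$|B_0\rangle$ of $\T_{\hat H}$ given by the orbit of $|\tilde0\rangle$ under
$\hat H/H_0$. Given $|B_{i-1}\rangle$, perform three steps.
\begin{enumerate}
\item Orbifold by $\gamma_{\epsilon_i}$, which has order $\ell$ in
$\T_{\hat H}$. This leads to $\T_{H_i}$, where $\alpha^\pm_{I_i}$ are local
currents.
\item Apply the symmetry $\exp i(a_iP_i^++\bar a_iP^-_i)$.
\item Return to $\T_{\hat H}$ by orbifolding by the quantum $\Z_\ell$, whose
generator multiplies $P_i^\pm$ by $\zeta^{\mp1}$.
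\end{enumerate}
The outcome is
\begin{equation}
|B_i\rangle=\phi_i(a_i)\sum_{j=0}^{\ell-1}\gamma_{\epsilon_i}^{\,j}|B_{i-1}\rangle .
\end{equation}
Finally, orbifold $\T_{\hat H}$ by the characters of $\hat H/H_0$ to return to
the Gepner model. This applies $|\hat H/H_0|^{1/2}\,\Pi$ to $|B_m\rangle$ and
gives (\ref{main}).

To use (R1) we must check that every orbit is free. All components of the states
are real-analytic in the $a_i$. It is thus enough to show, for each non-trivial
group element, that it moves the state for some value of the parameters.

In step 1, set all parameters to zero. Then $|B_{i-1}\rangle$ is proportional to
the sum of the $\gamma_x|\tilde0\rangle$ over
$\langle\hat H,\epsilon_1,\dots,\epsilon_{i-1}\rangle$. By admissibility this
group does not contain $j\epsilon_i$ for $0<j<\ell$, so the state is moved.

In step 3, set the earlier parameters to zero. The coefficient of $a_i$ contains
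$P_i^+|0\rangle\rangle\neq0$, which is charged under the quantum symmetry.

The final orbifold occurs only for $k=2$. A non-trivial character is non-trivial
on some $2\epsilon_i$. With the other parameters set to zero, the coefficient of
$a_i^2$ contains $(P_i^+)^2|0\rangle\rangle\neq0$, which lies in the sector
twisted by $2\epsilon_i$.

Hence (\ref{main}) is an elementary boundary state outside a proper analytic
subset of the parameters.

\subsection{The unbroken chiral algebra}

Every operator in (\ref{main}) commutes with $\W$ and with spectral flow. The
state therefore glues $\W$ as $|\tilde0\rangle$ does, and preserves the same
spacetime supersymmetry.

The $\gamma_x$ with $x\in\Gamma$ act trivially on $\A_{H_0}$. So the matrix of
section 2.4 is
\begin{equation}
\Phi=\Pi\,\phi_m(a_m)\cdots\phi_1(a_1).
\end{equation}
Each $\phi_i(a)$ is a normal operator. Its eigenvalues are
\begin{equation}
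\frac1\ell\sum_{j=0}^{\ell-1}\exp\big(2i\,{\rm Re}(\zeta^jap^+)\big),
\end{equation}
with $p$ in the weight lattice. Such an average has modulus one only if all its
terms agree. For $p\neq0$ this confines $a$ to a countable union of lines. Away
from these lines, $\phi_i(a)$ fixes the kernel of $P_i^\pm$ and strictly
decreases the norm of every other vector.

Let $v'$ satisfy (\ref{test}). No factor of $\Phi$ can increase a norm, so
$\phi_1$ must preserve the norm of $v'$. Hence $P_1^\pm v'=0$ and
$\phi_1v'=v'$. The same argument now applies to $\phi_2$, and so on. Thus all
the $P_i^\pm$ annihilate $v'$, and section 3 gives $v'\in\W$. This proves the
statement of section 4.1.

Since $\Phi$ is a non-constant analytic function of the parameters, we obtain a
continuum of distinct boundary states.

\subsection{Charges and the LG description}

At $a_i=0$, the state (\ref{main}) is a superposition of $|\Gamma/H_0|$ mutually
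supersymmetric Cardy states. In the LG model with superpotential
$\sum X_i^{k+2}$, these are products of wedge-shaped branes \cite{hiv}, related
to one another by phase rotations of the $X_i$. For $1^3$ they are the states
matched with linear A-type boundary conditions in ref.~\cite{gjs}.

The operators $P_i^\pm$ annihilate the vacuum and all Ramond ground states,
because a state of non-zero momentum has higher weight. The mass and the
Ramond-Ramond charge of (\ref{main}) are therefore independent of the $a_i$. Our
brane is an elementary bound state at threshold of these LG branes, at a finite
distance from their superposition in moduli space.

\subsection{Examples}

\subsubsection{The $1^6$ and $1^9$ models}

For $k=1$, take the blocks $\{1,2,3\}$ and $\{3,4,i\}$ with $5\leq i\leq n$.
Suppose a combination of their indicator vectors equals $\lambda\one$ modulo
$3$. The entries at $1$ and at $i\geq5$ show that every coefficient is
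$\lambda$. The entry at $4$ gives $(n-4)\lambda=\lambda$, so $\lambda=0$ because
$3\,|\,n$. The blocks are thus admissible.

In the $1^6$ model this gives a brane with the charge of $27$ Cardy states. It
depends on three complex parameters and preserves only the small $N=4$ algebra.

In the $1^9$ model one may instead use
\begin{equation}
\{1,2,3\},\quad\{3,4,5\},\quad\{5,6,7\},\quad\{7,8,9\}.
\label{chain}
\end{equation}
Again every coefficient would equal $\lambda$, and the entry at $3$ gives
$\lambda=0$. The brane has the charge of $81$ Cardy states and preserves only
the Odake algebra.

\subsubsection{The $2^4$ and $2^6$ models}

For $k=2$, take the edges of the $D_n$ Dynkin diagram,
\begin{equation}
\{1,3\},\quad\{2,3\},\quad\{3,4\},\quad\{4,5\},\quad\dots,\quad\{n-1,n\}.
\end{equation}
An element of $\hat H$ either has all entries even, or has all entries odd and
their sum equal to $n$ modulo $4$. As the graph is a tree, no non-empty sum of
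distinct edges has all entries even. The only such sum with all entries odd uses
$\{1,3\},\{2,3\},\{3,4\},\{5,6\},\{7,8\},\dots$, and its entries add up to
$n+2$. So the blocks are admissible.

Here $|\Gamma/H_0|=2^{2n-3}$. We obtain a brane with the charge of $32$ Cardy
states on the Fermat quartic $2^4$, and one with the charge of $512$ in the
$2^6$ model.

\subsubsection{Models with level four and the sextic}

The permutation orbifold of two $k=1$ models is the $k=4$ model (see
e.g.~\cite{fg}). Its twisted sector consists of the representations with odd
$l$. In the tensor product $1^{n-2r}4^r$ with $r\geq1$, the element
$e^{6\pi iJ_0}$ of the Gepner projection is thus the product of the $r$ quantum
symmetries. It follows that the Gepner model $1^{n-2r}4^r$ is an orbifold of the
Gepner model $1^n$. The orbifold group $\Sigma$ consists of the even products of
$r$ disjoint transpositions, and it fixes $\W$.

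Use the first set of blocks of section 4.5.1, and choose transpositions other
than $(1\,2)$. Each non-trivial element of $\Sigma$ then moves some block $I_i$.
When only $a_i$ is non-zero, $\Phi$ mixes just the currents $J^j$ with
$j\in I_i$, so the state is moved too. The generic orbit is therefore free, and
(R1) gives an elementary boundary state.

The twisted sectors contain no chiral currents, since the factors are permuted
on both the left and the right. The new matrix $\Phi$ is thus the old one
restricted and projected to $\Sigma$-invariant currents. The test (\ref{test})
again leaves only $\W$. For $n=9$ and $r=4$, this gives such branes at the
Gepner point of the sextic in $\mathbb{P}(1,1,1,1,2)$.

\subsubsection{Flat tori}

Let $k=1$, and let $H$ be generated by the indicator vectors of a partition of
the factors into triples. Then $\T_H$ is a product of $SU(3)$ tori. For $T^4$
take the partition $\{1,4,5\},\{2,3,6\}$ and the blocks given above for $1^6$.
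For $T^6$ take $\{1,3,4\},\{2,5,8\},\{6,7,9\}$ and the blocks (\ref{chain}).

Elements of $\Gamma$ have $x_1=x_2$, and in the second case also $x_8=x_9$.
Hence $H\cap\Gamma=H_0$. The orbit of (\ref{main}) under $H/H_0$ is then free at
$a_i=0$, and so also generically. On $V_x\subset\A_H$, the new matrix $\Phi$ is
$\phi_m\cdots\phi_1$ if $V_x$ is $\Gamma$-invariant, and zero otherwise. The
argument of section 4.3 applies as it stands. We obtain elementary BPS branes on
flat $T^4$ and $T^6$ that preserve only $\W$. In particular, they satisfy no
gluing condition for any free boson or free fermion.

\section{Discussion and Conclusions}

We have constructed exact D-branes that preserve just the chiral symmetry
required by spacetime supersymmetry. Each step of the construction is a
free-field operation. The symmetry is lost because successive steps use different
sets of free fields. We close with some remarks.

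i) Section 3 can also be read as a statement about defects. In the $1^n$ and
$2^n$ models, the currents transparent to all the translation defects are
exactly those of $\W$, and finitely many of these defects suffice.

ii) The boundary states are explicit in the closed string channel. We have not
found the massive open string spectrum in closed form, since the cylinder
amplitude is a trace of a product of non-commuting $\phi_i$.

iii) The method needs overlapping blocks with $c=3$. The quintic $3^5$ has none,
and the corresponding problem remains open there.

iv) We have identified the charges of the branes in the LG model, but not a
Lagrangian submanifold for $a_i\neq0$. It would be interesting to find it, or
the matrix factorisation that describes the mirror brane.

\appendix
\section{A twist field correlator}

Here we compute (\ref{Delta}) for a non-zero momentum $p$ in the root lattice.
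Put $\theta=1/\ell$ and $N=\ell h_p$, which is a positive integer. We write
$[F]$ for the constant term of a Laurent polynomial $F$.

Write $\alpha^+_{I'}=\sum_{i\in I'}E^i$ as in (\ref{free}). On the factors in
$I'\setminus I$, both $u$ and $J^I_{-1}u$ are in the vacuum, while the $E^i$
carry distinct momenta. So the $E^i$ contribute separately to the norms.

Let $E$ be one of them. Its charge under $J^I$ is $\kappa=1-\theta$ for $i=a$,
and $\kappa=-\theta$ otherwise. Put $S_j=\|E_ju\|^2$. Using
$[J^I_j,E_{j'}]=\kappa E_{j+j'}$ and $J_1^Iu=0$, one finds
\begin{equation}
\|E_0J^I_{-1}u\|^2-\|E_0u\|^2=\kappa^2(S_1-2S_0+S_{-1}).
\end{equation}
With $t=z/w$, define $F$ by
\begin{equation}
\langle u|E^\dagger(w)E(z)|u\rangle=\frac1{zw}\sum_jS_j\,t^{-j}
=\frac{\theta\,F(t)}{(w-z)^2}.
\end{equation}
Then $S_1-2S_0+S_{-1}=\theta[F]$.

The function $F$ is the two-point function divided by its vacuum value. It
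depends only on the part of $E$ in the factor $a$. This part is
$\tau=\chi_ae^{(1-\theta)e_a}$ for $i=a$, and $\sigma=e^{-\theta e_a}$ for the
other $\ell-1$ values of $i$.

Let $f_\sigma$ and $f_\tau$ be the same ratios evaluated in $|p\rangle$ instead
of $u$. They are Laurent polynomials in $t^\theta$. Under
$t\to e^{2\pi i}t$, the normalised bilocal operators are multiplied by
$\rho^{-1}$. By (\ref{udef}), $F$ is therefore the sum of the $\ell$ branches of
$f$, and $[F]=\ell[f]$. Collecting terms,
\begin{equation}
\Delta(p)=(1-\theta)\big[(1-\theta)f_\tau+\theta f_\sigma\big].
\label{DeltaF}
\end{equation}

The field $\sigma$ is a twist field for $\alpha_I$, so we can use the stress
tensor method of ref.~\cite{dfms}. Let $\langle\cdots\rangle$ denote insertions
into $\langle p|\sigma^\dagger(w)\sigma(z)|p\rangle$, divided by this
correlator. By (\ref{free}), the singularities of $\alpha_I^\pm(y)$ at $z$ and
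$w$ are removed on multiplying by
\begin{equation}
R_+(y)=(y-z)^{1-\theta}(y-w)^\theta,\qquad
R_-(y)=(y-z)^\theta(y-w)^{1-\theta}.
\end{equation}
At $y=0$ and $y=\infty$ one has $\alpha^\pm(y)\sim p^\pm/y$. These conditions and
the $\alpha^+\alpha^-$ operator product fix
\begin{gather}
\langle\alpha^+(y)\rangle=p^+\frac{y-wt^{1-\theta}}{y\,R_+(y)},\qquad
\langle\alpha^-(y)\rangle=p^-\frac{y-wt^{\theta}}{y\,R_-(y)},\\
\langle\alpha^+(y)\alpha^-(y')\rangle
=\langle\alpha^+(y)\rangle\langle\alpha^-(y')\rangle
+\frac{(1-\theta)(y-z)(y'-w)+\theta(y-w)(y'-z)}{(y-y')^2R_+(y)R_-(y')}.
\label{green}
\end{gather}

The only part of $\langle T(y)\rangle$ that depends on $p$ is
$\langle\alpha^+(y)\rangle\langle\alpha^-(y)\rangle$. Its residue at $y=z$ gives
\begin{equation}
t\,\partial_t\log f_\sigma=h_p\,\frac{(t^\theta-1)(t^{1-\theta}-1)}{t-1},
\qquad f_\sigma(1)=1 .
\end{equation}
For both levels the solution is
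\begin{equation}
f_\sigma=g^N,\qquad g=\frac{t^\theta+k+t^{-\theta}}{k+2}.
\end{equation}

The leading term of $\alpha^+(y)\sigma(z)$ is $\tau(z)$ times $e^{-s_I}$. The
last factor does not affect the ratio, because the boson of $J^I$ is in its
vacuum. So we multiply (\ref{green}) by $R_+(y)R_-(y')$ and set $y=z$, $y'=w$.
This gives $h_p(2-t^\theta-t^{-\theta})-\theta$. Dividing by the value at $p=0$,
\begin{equation}
f_\tau=g^N\big(1-N(k+2)(1-g)\big).
\end{equation}
Since $(1-\theta)(k+2)=2$, eqn.~(\ref{DeltaF}) becomes
\begin{equation}
\Delta(p)=(1-\theta)\Big(2N\,[g^{N+1}]-(2N-1)\,[g^N]\Big).
\label{final}
\end{equation}

For $k=2$ we have $[g^N]=4^{-N}\binom{2N}{N}$, and hence
$\Delta(p)=[g^N]/(2N+2)>0$.

For $k=1$ we have $[g^N]=3^{-N}T_N$, where $T_N$ is the central trinomial
coefficient. It is odd, because the other coefficients occur in equal pairs and
all of them add up to $3^N$. The bracket in (\ref{final}) is $3^{-N-1}$ times the
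odd integer $2NT_{N+1}-3(2N-1)T_N$. Thus $\Delta(p)\neq0$ at both levels.

As a check, take $k=1$ and let $p$ be a root. Then $u$ is
$J^1+\zeta J^2+\zeta^2J^3$ or its conjugate, up to a phase. Direct evaluation
gives $8/27$ and $6/27$ for the two squared norms in (\ref{Delta}). This agrees
with (\ref{final}) for $N=3$, $T_3=7$ and $T_4=19$.

\begin{thebibliography}{99}
\bibitem{ooy} H. Ooguri, Y. Oz and Z. Yin, hep-th/9606112.
\bibitem{eoty} T. Eguchi, H. Ooguri, A. Taormina and S.-K. Yang, Nucl. Phys.
B315 (1989) 193.
\bibitem{odake} S. Odake, Mod. Phys. Lett. A4 (1989) 557.
\bibitem{rs} A. Recknagel and V. Schomerus, {\em D-branes in Gepner models},
hep-th/9712186.
\bibitem{gepner} D. Gepner, Nucl. Phys. B296 (1988) 757.
\bibitem{bs} I. Brunner and V. Schomerus, {\em D-branes at singular curves of
Calabi-Yau compactifications}, hep-th/0001132.
\bibitem{fsw} J. Fuchs, C. Schweigert and J. Walcher, {\em Projections in string
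theory and boundary states for Gepner models}, hep-th/0003298.
\bibitem{perm} A. Recknagel, {\em Permutation branes}, hep-th/0208119.
\bibitem{sv} M. Schnabl and J. Vo\v{s}mera, {\em Gepner-like boundary states on
$T^4$}, arXiv:1903.00487.
\bibitem{fg} S. Fredenhagen and M. R. Gaberdiel, {\em Generalised $N=2$
permutation branes}, hep-th/0607095.
\bibitem{kaidi} J. Kaidi, {\em Haagerup symmetry in string theory},
arXiv:2612.02358.
\bibitem{gk} M. R. Gaberdiel and H. Klemm, {\em $N=2$ superconformal boundary
states for free bosons and fermions}, hep-th/0404062.
\bibitem{gs} M. Gutperle and Y. Satoh, {\em D0-branes in Gepner models and $N=2$
black holes}, hep-th/9902120.
\bibitem{gjs} S. Govindarajan, T. Jayaraman and T. Sarkar, {\em Worldsheet
approaches to D-branes on supersymmetric cycles}, hep-th/9907131.
\bibitem{tw} R. Thorngren and Y. Wang, {\em Fusion category symmetry II},
arXiv:2106.12577.
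\bibitem{cr} C. C\'ordova and G. Rizi, {\em Non-invertible symmetry in
Calabi-Yau conformal field theories}, arXiv:2312.17308.
\bibitem{agv} R. Angius, S. Giaccari and R. Volpato, {\em Topological defects in
K3 sigma models}, arXiv:2402.08719.
\bibitem{gw} K. Graham and G. M. T. Watts, {\em Defect lines and boundary
flows}, hep-th/0306167.
\bibitem{cmw} S. Collier, D. Maz\'a\v{c} and Y. Wang, {\em Bootstrapping
boundaries and branes}, arXiv:2112.00750.
\bibitem{gr} T. Gannon and B. C. Rayhaun, {\em Hypergroup symmetry in relative
quantum field theories and chiral algebras}, arXiv:2606.05279.
\bibitem{fk} I. B. Frenkel and V. G. Kac, Invent. Math. 62 (1980) 23.
\bibitem{dm} M. R. Douglas and G. Moore, {\em D-branes, quivers, and ALE
instantons}, hep-th/9603167.
\bibitem{bpz} A. A. Belavin, A. M. Polyakov and A. B. Zamolodchikov, Nucl. Phys.
B241 (1984) 333.
\bibitem{bfk} W. Boucher, D. Friedan and A. Kent, Phys. Lett. B172 (1986) 316.
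\bibitem{hiv} K. Hori, A. Iqbal and C. Vafa, {\em D-branes and mirror symmetry},
hep-th/0005247.
\bibitem{dfms} L. Dixon, D. Friedan, E. Martinec and S. Shenker, Nucl. Phys.
B282 (1987) 13.
\end{thebibliography}

\end{document}
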